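\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Aut}{Aut}
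\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Instability on algebraic stacks through torus charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner proved that a standard numerical invariant on an algebraic stack defines a weak $\Theta$-stratification exactly when it satisfies a specialization condition and a boundedness condition. We give a short proof. The main step places two filtrations of a point in a single smooth chart, a quotient of an affine scheme by a torus, where they become cocharacters and can be added. This replaces the formal fans, the spectral deformation theory, and the perturbation and recognition theorems of the original argument. We also show that over a base which is not Nagata, the specialization condition must be tested on slightly more valuation rings than originally stated.
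\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

An unstable object in algebraic geometry tends to have one degeneration that is worse than all the others. For a vector bundle on a curve it comes from the Harder--Narasimhan filtration \cite{HN}, and in geometric invariant theory from Kempf's optimal one-parameter subgroup \cite{Ke}. Sorting objects by their worst degeneration stratifies the moduli problem \cite{He,Ki,Ne}. Halpern-Leistner \cite{HL} formulated this picture for a general algebraic stack $\X$, and his main theorem says exactly when it is valid. The purpose of this paper is to give a short proof of that theorem.

Let $\Theta=\bA^1/\Gm$. A \emph{filtration} of $\xi\in\X(R)$ is a map $f:\Theta_R\to\X$ together with an identification $f(1)\cong\xi$. Filtrations form a stack $\Filt(\X)$, with a forgetful map $\ev_1:\Filt(\X)\to\X$. For $m>0$, the \emph{multiple} $f^m$ is the pullback of $f$ along $t\mapsto t^m$. Fix a totally ordered set $\Gamma$ with least element $0$, enlarged if necessary so that suprema exist.

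\begin{defn}\label{def:mu}
A \emph{numerical invariant} is a locally constant function $\mu:|\Filt(\X)|\to\Gamma$ that vanishes on constant filtrations and satisfies $\mu(f^m)=\mu(f)$. If $x$ is a geometric point and $T\subset\Aut(x)$ is a torus, each cocharacter $\lambda$ of $T$ gives a filtration $\Theta\to B\Gm\to\X$ of $x$, whose value we denote by $\mu_T(\lambda)$. We consider two conditions, each imposed for all $x$ and $T$.
\begin{enumerate}
\item[(Q)] If $\lambda$ and $\nu$ lie on different rays and $\mu_T(\lambda),\mu_T(\nu)>0$, then
\[
\mu_T(\lambda+\nu)>\min\{\mu_T(\lambda),\mu_T(\nu)\}.
\]
\item[(R)] The function $\mu_T$ attains a maximum.
\end{enumerate}
\end{defn}

Every invariant allowed in the main theorem of \cite{HL} gives one of this kind; see Appendix~\ref{app}. For a point $x$, let $M(x)$ be the supremum of $\mu$ over the filtrations of $x$, field extensions being allowed. The point is \emph{unstable} if $M(x)>0$. An \emph{HN filtration} is a filtration $f$ with $\mu(f)=M(f(1))>0$.

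\begin{defn}\label{def:strat}
The invariant $\mu$ \emph{defines a weak $\Theta$-stratification} if:
\begin{enumerate}
\item for each $c\in\Gamma$, the locus $\X_{\le c}=\{M\le c\}$ is open;
\item for each $c>0$, there is an open and closed substack $\fS_c\subset\Filt(\X_{\le c})$ on which $\mu=c$, such that $\ev_1:\fS_c\to\X_{\le c}$ is finite and radicial with image $\{M=c\}$; and
\item any two HN filtrations of a geometric point have a common multiple.
\end{enumerate}
\end{defn}

We work over a base $B$. A \emph{test DVR} is a discrete valuation ring which is a localization of the normalization of a domain of finite type over $B$.

\begin{thmx}[{\cite[Thm.~A and Thm.~4.5.1]{HL}}]\label{main}
Let $\X\to B$ be as in \S\ref{context}, and let $\mu$ be a numerical invariant satisfying \textup{(Q)} and \textup{(R)}. Then $\mu$ defines a weak $\Theta$-stratification if and only if both of the following hold.
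\begin{enumerate}
\item[(S)] Let $R$ be a test DVR with fraction field $K$ and residue field $\kappa$, let $\xi\in\X(R)$, and let $f_K$ be an HN filtration of $\xi_K$. Then $\mu(f_K)\le M(\xi_\kappa)$. In case of equality, $f_K$ extends to a filtration of $\xi$ after base change to some valuation ring $R'$ dominating $R$.
\item[(B)] For each map $V\to\X$, with $V$ affine and of finite type over $B$, there is a quasi-compact substack $\X'\subset\X$ with the following property. If a finite type point of $V$ has a filtration $f$ with $\mu(f)>0$, then it has a filtration $f'$ with $\mu(f')\ge\mu(f)$ and $f'(0)\in\X'$.
\end{enumerate}
In this case \textup{(S)} holds for every discrete valuation ring $R$, with $R'$ discrete.
\end{thmx}

When $B$ is Nagata, for instance locally of finite type over a field or over $\mathbb Z$, the test DVRs are the DVRs essentially of finite type over $B$, and (S) is the condition of \cite{HL}. For other bases the normalization cannot be omitted, as it is in \cite{HL}. Example~\ref{ex:nagata} shows that the statement would then be false.

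\subsection{The method and earlier work}

The proof in \cite{HL} draws on much of the first four sections of that paper. It organizes the filtrations of a point into a formal fan, studies the topology of its realization, and computes cotangent complexes of mapping stacks in spectral algebraic geometry. An obstruction calculation gives a perturbation theorem, and this gives a recognition theorem for HN filtrations. These results are then fed into a separate criterion with five conditions. We know of no other proof in this generality. The survey \cite{AHL} refers to \cite{HL} for the theorem, and \cite{BHIK} develops the combinatorial theory further.

Our argument reduces to the following case.

\begin{ex}
Let a torus $T$ act on an affine variety $Y$. The filtrations of a point $y$ of $Y/T$ are the cocharacters $\lambda$ for which $\lim_{t\to0}\lambda(t)y$ exists. They form a polyhedral cone, and only finitely many cones occur. If two different rays in one cone were optimal and destabilizing, then by (Q) their sum would be better still.
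\end{ex}

We show that (S) puts two filtrations of a point of $\X$ into one smooth chart $Y/T\to\X$ (Proposition~\ref{prop:common}), and we use this twice. The sum $\nu+N\lambda$ shows that $M(f(0))=M(f(1))$ for an HN filtration $f$. The sum $\lambda+\nu$ then shows that $f$ is unique.

Several of the ideas are borrowed. The charts and their construction come from \cite[Lem.~4.4.6]{HL}, where they serve to prove boundedness by a finiteness argument like ours. Joining two filtrations by a map from $\Theta^2$, with the help of an equivariant \'etale neighborhood, is the idea of \cite[Prop.~4.3.1]{HL}. It imitates Kempf's use of a common maximal torus. The sum $\nu+N\lambda$ is the classical device for studying the limit of an optimal one-parameter subgroup \cite{Ki,Ne,RR}. What we add is that the whole proof can be carried out in the charts.

\subsection{Summary of contents}

Section~\ref{sec:charts} constructs the charts, and Section~\ref{sec:strat} proves Theorem~\ref{main}. No result of \cite{HL} is assumed. Beyond standard facts, we quote only the four general results on algebraic stacks in Theorem~\ref{inputs}. None of them involves stability, and the proof in \cite{HL} relies on them as well. We do not revisit the applications of Theorem~\ref{main} in \cite[\S\S5--6]{HL}.

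\subsection{Context}\label{context}

As in \cite{HL}, the base $B$ is a locally noetherian, quasi-separated algebraic stack. The morphism of algebraic stacks $\X\to B$ is locally of finite presentation and quasi-separated, with affine stabilizers and separated inertia (equivalently, separated diagonal). Filtrations and automorphisms are relative to $B$. The formation of $\Filt(\X)$ and $M$ commutes with base change. In each direction of Theorem~\ref{main}, the hypotheses pass to a smooth cover of $B$ and the conclusions descend. \emph{We therefore assume that $B$ is a noetherian affine scheme.}

The letter $k$ denotes an algebraically closed field over $B$. The letter $\cO$ denotes either $k$ or a complete discrete valuation ring over $B$ with residue field $k$. We write $o\in\bA^n_\cO$ for the origin of the closed fiber. The only $\Gm^n$-stable open subset of $\bA^n_\cO$ containing $o$ is the whole space. For $\X'\subset\X$ open, $\Filt(\X')$ is the open substack of $\Filt(\X)$ where $f(0)\in\X'$.

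Finally, let $v\rightsquigarrow v'$ be a nontrivial specialization in a scheme of finite type over $B$. It is realized by a test DVR whose fraction field is any prescribed finite extension of $\kappa(v)$. This is the usual construction by blowing up, normalizing, and applying the Krull--Akizuki theorem \cite[7.1.7]{EGA}.

\section{Filtrations in torus charts}\label{sec:charts}

This section does not involve $\mu$. We prove two lemmas on torus actions, and deduce that every map $\Theta^n_\cO\to\X$ is given by a point of an affine scheme and $n$ cocharacters of a torus (Proposition~\ref{prop:charts}).

\subsection{Recollections on algebraic stacks}

\begin{thm}\label{inputs}
\leavevmode
\begin{enumerate}
\item[(a)] \cite[Thm.~14.9]{AHR} The stack $\Filt(\X)$ is algebraic and locally of finite presentation over $B$, and its diagonal is quasi-separated.
\item[(b)] \cite[Thm.~20.1]{AHR} Let a split torus act on a quasi-separated algebraic space locally of finite type over a noetherian ring. Then the space has an equivariant \'etale cover by affine schemes.
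\item[(c)] \cite[Prop.~2.6]{HR} A noetherian stack with affine stabilizers is a finite union of locally closed substacks $U/\GL_r$ with $U$ quasi-affine.
\item[(d)] \cite[Thms.~5.1 and 1.5]{AHHR} Let $\Y$ be a noetherian stack with affine stabilizers and separated diagonal, and let $\Y_0\subset\Y$ be locally closed. If $\Spec(A_0)/\Gm^r\to\Y_0$ is smooth and representable, then its composition with $\Y_0\subset\Y$ factors through a smooth representable map $\Spec(A)/\GL_N\to\Y$.
\end{enumerate}
\end{thm}

In a cover as in (b), any $k$-point lying over a fixed $k$-point is itself fixed, because a torus is connected.

\subsection{Lifts and limits}

\begin{lem}[Lifts]\label{lem:lift}
Let $\Y'\to\Y$ be a smooth, representable, quasi-separated map of algebraic stacks, and let $F:\Theta^n_\cO\to\Y$ be a map. Every lift to $\Y'$ of the restriction of $F$ to the closed point $(B\Gm^n)_k$ extends to a lift of $F$.
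\end{lem}

\begin{proof}
The algebraic space $\bA^n_\cO\times_\Y\Y'$ is smooth and $\Gm^n$-equivariant over $\bA^n_\cO$. We are given a fixed $k$-point $p$ over $o$, and we need an equivariant section through $p$. By Theorem~\ref{inputs}(b) we may assume that the space is $\Spec D$, for a smooth graded algebra $D$ over $\cO[t]=\cO[t_1,\dots,t_n]$.

Let $\fm\subset D$ and $\fn\subset\cO[t]$ be the ideals of $p$ and $o$. Choose homogeneous elements $u_i\in\fm$ giving a basis for the cotangent space of the fiber at $p$. Then $D/(u_i)$ is \'etale over $\cO[t]$ at $p$. We therefore obtain compatible maps of graded $\cO[t]$-algebras
\[
D\longrightarrow D/\big((u_i)+\fm^j\big)\cong\cO[t]/\fn^j,\qquad j\ge1 .
\]
Since $\cO$ is complete, the inverse limit of the right side, taken one degree at a time, is $\cO[t]$. The resulting map $D\to\cO[t]$ is the section.
\end{proof}

If $\Gm$ acts on an algebraic space $W$ over $\cO$, we say that $w\in W(\cO)$ \emph{has a limit} if its orbit map extends to an equivariant map $\bA^1_\cO\to W$.

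\begin{lem}[Limits]\label{lem:limit}
Let $W\to\bA^1_\cO$ be a $\Gm$-equivariant map of algebraic spaces, quasi-separated and locally of finite type. Assume that $\cO=k$ or that this map is quasi-finite. Let $w\in W(\cO)$ lie over $1$. If the closure of the orbit of $w_k$ meets the fiber over $o$, then $w$ has a limit.
\end{lem}

\begin{proof}
Choose a point of that closure over $o$, and an equivariant affine \'etale neighborhood $(\Spec D,p)$ of it. The map $\Spec D\to W$ is open with finite fibers, so $p$ lies in the orbit closure of some lift of $w_k$. By Hensel's lemma, this lift is the reduction of a lift $w'$ of $w$.

The orbit map of $w'$ is a map of graded $\cO[t]$-algebras $D\to\cO[t^{\pm1}]$. Let $E$ be its image. Then $\Spec E$ is an integral closed subscheme of $\Spec D$ containing $p$, and it is birational over $\bA^1_\cO$. It is also quasi-finite over $\bA^1_\cO$, either by assumption or because it is a curve. By Zariski's main theorem it is an open subscheme of $\bA^1_\cO$. It is $\Gm$-stable and contains $o$, so it equals $\bA^1_\cO$.
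\end{proof}

\begin{cor}\label{cor:ev}
The map $\ev_1:\Filt(\X)\to\X$ is representable and quasi-separated. If two filtrations of $x\in\X(k)$ satisfy $f^m=g^m$, then $f=g$.
\end{cor}

\begin{proof}
Given $f,g:\Theta_V\to\X$, let $I\to\bA^1_V$ be the space of isomorphisms between their pullbacks to $\bA^1_V$. It is separated and of finite type, and isomorphisms $f\cong g$ are its equivariant sections. Such a section is determined by its value at $1$, so $\ev_1$ is representable.

For $V$ noetherian and affine, take an equivariant \'etale cover $\Spec D\to I$. The equivariant sections of $\Spec D\to\bA^1_V$ are parameterized by a closed subscheme of the fiber over $1$. By Lemma~\ref{lem:lift}, this affine scheme maps onto $\Isom_{\Filt(\X)}(f,g)$. So the diagonal of $\Filt(\X)$ is quasi-compact, and $\ev_1$ is quasi-separated.

For the last claim, let $e\in I(k)$ be the identity of $x$. The equality $f^m=g^m$ extends $t\mapsto t^m\cdot e$ to $\bA^1_k$. By Lemma~\ref{lem:limit} the point $e$ has a limit, which means that $f=g$.
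\end{proof}

\subsection{Torus charts}

\begin{defn}
A \emph{torus chart} is a smooth representable map $\pi:Y/T\to\X$, where $Y$ is an affine scheme of finite type over $B$ and $T$ is a split torus.
\end{defn}

Given a chart, choose a closed embedding $Y\subset\bA^r$ such that $T$ scales the coordinates by characters $\chi_1,\dots,\chi_r$. For $y\in Y(\cO)$, put
\[
C(y)=\{\lambda\in\Hom(\Gm,T) : \langle\chi_i,\lambda\rangle\ge0\text{ whenever }y_i\ne0\}.
\]
For $\lambda\in C(y)$, the map $t\mapsto\lambda(t)y$ extends to $\bA^1_\cO$ and defines a filtration $f_{y,\lambda}$ of $\pi(y)$. Every line bundle on $\Theta^n_\cO$ comes from a character of $\Gm^n$. Hence every map $\Theta^n_\cO\to Y/T$ has the form
\begin{equation}\label{eq:maps}
(t_1,\dots,t_n)\mapsto\lambda_1(t_1)\cdots\lambda_n(t_n)\,y,\qquad y\in Y(\cO),\quad\lambda_i\in C(y).
\end{equation}

\begin{prop}\label{prop:charts}
Each quasi-compact open substack $\X'\subset\X$ has a finite collection of torus charts such that every map $\Theta^n_\cO\to\X'$ lifts to one of them.
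\end{prop}

\begin{proof}
Stratify $\X'$ as in Theorem~\ref{inputs}(c). For each stratum $U/\GL_r$, choose an \'etale cover $\Spec A_0\to U$ equivariant for the diagonal torus, and apply (d) to $\Spec(A_0)/\Gm^r\to U/\GL_r$. We take as our charts the compositions
\[
\Spec(A)/\Gm^N\to\Spec(A)/\GL_N\to\X'.
\]
By Lemma~\ref{lem:lift}, it suffices to lift a map $(B\Gm^n)_k\to\X'$. Such a map factors through a stratum $U/\GL_r$. Since representations of $\Gm^n$ are diagonalizable, it lifts to $U/\Gm^r$, and then to $\Spec(A_0)/\Gm^r$. This gives a lift to $\Spec(A)/\GL_N$, and diagonalizing once more gives a lift to the chart.
\end{proof}

The \emph{index} of a filtration $f$ over a field is the order of the group scheme $\ker(\Gm\to\Aut(f(0)))$, or $0$ if this kernel is $\Gm$. We call $f$ \emph{primitive} if it has index $1$. Because charts are representable, the index of $f_{y,\lambda}$ is the greatest common divisor of the entries of $\lambda$.

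\begin{cor}\label{cor:index}
The index is locally constant on $\Filt(\X)$. If $m$ divides the index of a filtration $f$ of $\xi\in\X(\cO)$, then $f=g^m$ for some filtration $g$ of $\xi$. In particular, a nonconstant filtration over $k$ is a multiple of a primitive one.
\end{cor}

\begin{proof}
Every filtration over $\cO$ is some $f_{y,\lambda}$, and we take $g=f_{y,\lambda/m}$. The same description shows that the index is unchanged by specialization. It is therefore constant on each irreducible component of the locally noetherian stack $\Filt(\X)$.
\end{proof}

\section{Construction of the stratification}\label{sec:strat}

Fix a numerical invariant $\mu$ satisfying (Q) and (R). After describing $\mu$ in a chart, we show that (B) gives the existence of HN filtrations, and that (S) then gives their uniqueness. The last subsection assembles the strata.

\subsection{The numerical invariant in a chart}

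For $y\in Y(k)$ and $\lambda\in C(y)$, write $\mu_y(\lambda)=\mu(f_{y,\lambda})$. For fixed $\lambda$, the points $y$ with $\lambda\in C(y)$ form a closed $T$-stable subscheme of $Y$, which maps to $\Filt(\X)$. So $\mu_y(\lambda)$ is locally constant in $y$.

\begin{lem}\label{lem:cone}
Let $y\in Y(k)$.
\begin{enumerate}
\item Let $\lambda\in C(y)$ and $y^0=\lim_{t\to0}\lambda(t)y$. Then $C(y)\subset C(y^0)$, and $\mu_y=\mu_{y^0}$ on $C(y)$. If $\nu\in C(y^0)$, then $\nu+N\lambda\in C(y)$ for $N\gg0$.
\item The function $\mu_y$ satisfies \textup{(Q)} and attains a maximum on $C(y)$. If the maximum is positive, it is attained on exactly one ray.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The point $y^0$ is obtained from $y$ by setting to zero the coordinates with $\langle\chi_i,\lambda\rangle>0$. This gives both statements about cones. The equality $\mu_y=\mu_{y^0}$ follows from local constancy along the curve $\lambda(t)y$, $t\in\bA^1$.

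(2) Apply (1) with $\lambda$ in the relative interior of $C(y)$. If $y^0_i\ne0$, then $\chi_i$ is nonnegative on $C(y)$ and vanishes at $\lambda$, so it vanishes on $C(y)$. Thus the subtorus $T'$ generated by $C(y)$ fixes $y^0$. It embeds in $\Aut(\pi(y^0))$, and $\mu_y$ is the restriction of $\mu_{T'}$. This gives (Q), and hence the uniqueness of the ray.

We show by induction on dimension that $\mu_{T'}$ has a maximum on the rational points of any rational polyhedral cone $C$. Shrink $T'$ so that $C$ has full dimension, and use (R) to choose a global maximizer $\alpha$. If $\alpha\in C$ we are done. Otherwise, let $\nu\in C$ have positive value. The segment from $\nu$ to $\alpha$ meets a proper face of $C$ at a rational point, where by (Q) the value is at least that of $\nu$. So it suffices to maximize over the finitely many proper faces.
\end{proof}

\subsection{Boundedness and the existence of HN filtrations}

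\begin{prop}\label{prop:exist}
Assume \textup{(B)}, and let $\X^\circ\subset\X$ be quasi-compact and open. Then $M$ takes finitely many values on $\X^\circ$, with constructible level sets. There is a noetherian scheme $H$ and a map $H\to\Filt(\X)$ whose image contains a primitive HN filtration of every unstable point of $\X^\circ$.
\end{prop}

\begin{proof}
Apply (B) to a smooth affine cover $V\to\X^\circ$. Enlarge $\X'$ to a quasi-compact open substack containing $\X^\circ$, and take its charts from Proposition~\ref{prop:charts}. Partition each $Y$ into finitely many connected, locally closed subschemes $P$ on which every coordinate is either zero or invertible. The cone $C(y)$ and the function $\mu_y$ are the same for all geometric points $y$ of $P$. Let $c_P$ be the maximum of $\mu_y$, and when $c_P>0$ let $\lambda_P$ be the primitive maximizer.

Let $H$ be the disjoint union of the $P$ with $c_P>0$, mapped to $\Filt(\X)$ by $y\mapsto f_{y,\lambda_P}$. For $x\in|\X'|$ set
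\[
M'(x)=\max\{c_P: x\in\pi(P)\}\le M(x).
\]
The sets $\pi(P)$ are constructible, so it remains to prove that $M=M'$ on $\X^\circ$.

If $f'(0)\in\X'$, then $f'$ lifts to one of the charts, so $\mu(f')\le M'(f'(1))$. By (B), the subset of $V\times_\X\Filt(\X)$ where $\mu(f)>M'(f(1))$ therefore has no finite type point. This subset is locally constructible, so it is empty.
\end{proof}

\subsection{Specialization and the uniqueness of HN filtrations}\label{sec:unique}

Say that two filtrations $f,g$ of $\xi\in\X(\cO)$ \emph{lie in a common chart} if there are a torus chart, a point $y\in Y(\cO)$, and an identification $\pi(y)\cong\xi$ under which $f=f_{y,\lambda}$ and $g=f_{y,\nu}$ for some $\lambda,\nu\in C(y)$.

To test this, form the quasi-separated algebraic space
\[
W_f=\bA^1_\cO\times_{f,\X,\ev_1}\Filt(\X),
\]
with its $\Gm$-action, and view $g$ as an $\cO$-point over $1$. A limit of $g$ gives a map $\Theta_\cO\to\Filt(\X)$. This is a map $\Theta^2_\cO\to\X$ that restricts to $f$ on $\Theta\times\{1\}$ and to $g$ on $\{1\}\times\Theta$, compatibly at $(1,1)$. Proposition~\ref{prop:charts} and \eqref{eq:maps} therefore show:
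\begin{equation}\label{eq:criterion}
\text{if $g$ has a limit in $W_f$, then $f$ and $g$ lie in a common chart.}
\end{equation}

\begin{prop}\label{prop:common}
Assume \textup{(S)}. Let $g$ be an HN filtration of $x\in\X(k)$, and let $f$ be any filtration of $x$ with $M(f(0))=M(x)$. Then $f$ and $g$ lie in a common chart.
\end{prop}

\begin{proof}
The triple $(x,f,g)$ is defined over a subfield $k_0\subset k$ essentially of finite type over $B$. Restrict $f$ to the test DVR $k_0[t]_{(t)}$. The orbit of $g$ gives an HN filtration of the generic point, and by hypothesis we are in the equality case of (S). So the closure of this orbit in $W_f$ meets the fiber over $0$. This holds over $k_0$, and hence over $k$. Now apply Lemma~\ref{lem:limit} and \eqref{eq:criterion}.
\end{proof}

To use this for two HN filtrations, we must first check its hypothesis on $f(0)$. We do so by applying it to a split filtration, for which the hypothesis is automatic.

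\begin{prop}\label{prop:unique}
Assume \textup{(S)} and \textup{(B)}, and let $x\in\X(k)$ be unstable.
\begin{enumerate}
\item Every HN filtration $f$ of $x$ satisfies $M(f(0))=M(x)$.
\item The point $x$ has exactly one primitive HN filtration.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $c=\mu(f)$ and $z=f(0)$. Let $\gamma:B\Gm\to\X$ be the restriction of $f$ to the origin, and let $f_0$ be the composition of $\gamma$ with $\Theta\to B\Gm$. Then $f_0$ is a filtration of $z$ with $f_0(0)=z$. Lemma~\ref{lem:cone}(1), in any chart to which $f$ lifts, gives $\mu(f_0)=c$. Hence $M(z)\ge c$.

By Proposition~\ref{prop:exist}, $z$ has an HN filtration $g$. By Proposition~\ref{prop:common}, we can write $f_0=f_{w,\lambda}$ and $g=f_{w,\nu}$ in a common chart. Put $w^0=\lim_{t\to0}\lambda(t)w$. By Lemma~\ref{lem:cone}(1),
\[
\mu_{w^0}(\lambda)=c,\qquad\mu_{w^0}(\nu)=M(z).
\]
The pair $(w^0,\lambda)$ is a lift of $\gamma$ to this chart, and Lemma~\ref{lem:lift} extends it to a lift of $f$. After translating by $T(k)$, this means that $f=f_{y,\lambda}$ for a point $y$ with $\lim_{t\to0}\lambda(t)y=w^0$.

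Suppose that $M(z)>c$. Then $\lambda$ and $\nu$ lie on different rays. For $N\gg0$, Lemma~\ref{lem:cone} gives $\nu+N\lambda\in C(y)$ and
\[
M(x)\ge\mu_y(\nu+N\lambda)=\mu_{w^0}(\nu+N\lambda)>c,
\]
a contradiction.

(2) Existence is Proposition~\ref{prop:exist}. By (1) and Proposition~\ref{prop:common}, any two primitive HN filtrations have the form $f_{y,\lambda}$ and $f_{y,\nu}$. Both $\lambda$ and $\nu$ are primitive maximizers of $\mu_y$, so $\lambda=\nu$ by Lemma~\ref{lem:cone}(2).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof that \textup{(S)} and \textup{(B)} are sufficient]
Part (3) of Definition~\ref{def:strat} follows from Proposition~\ref{prop:unique}(2) and Corollary~\ref{cor:index}.

For part (1), let $V\to\X$ be smooth with $V$ affine. The subset $\{M\le c\}$ of $V$ is constructible by Proposition~\ref{prop:exist}. If $v\rightsquigarrow v'$ in $V$ and $v$ is unstable, then $v$ has an HN filtration over a finite extension of $\kappa(v)$, and (S) gives $M(v)\le M(v')$. So this subset is stable under generization, and hence open.

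For part (2), let $\fS_c\subset\Filt(\X_{\le c})$ consist of the primitive filtrations with $\mu=c$. It is open and closed by Corollary~\ref{cor:index}. By Proposition~\ref{prop:unique}(1), its points are exactly the primitive HN filtrations in $\X$ of value $c$. By Proposition~\ref{prop:unique}(2), the representable map $\ev_1:\fS_c\to\X_{\le c}$ is universally injective with image $\{M=c\}$. The preimage of a quasi-compact open substack $\X^\circ$ is thus covered by an open subscheme of the noetherian scheme $H$ of Proposition~\ref{prop:exist}. So $\ev_1$ is quasi-compact on $\fS_c$, and hence quasi-finite.

\medskip
\noindent\textit{The map $\fS_c\to\X_{\le c}$ is separated.}
This needs proof, since a universally injective map of algebraic spaces can fail to be separated. By the valuative criterion, it suffices to show that two filtrations $f,g\in\fS_c(\cO)$ of the same $\xi\in\X(\cO)$ are equal. The open subspace $\bA^1_\cO\times_\X\fS_c$ of $W_f$ is quasi-finite over $\bA^1_\cO$. In it the point $g_k=f_k$ has a limit, given by $(s,t)\mapsto f_k(st)$. By Lemma~\ref{lem:limit}, $g$ has a limit as well. So \eqref{eq:criterion} gives $f=f_{y,\lambda}$ and $g=f_{y,\nu}$ with $y\in Y(\cO)$. Both $\lambda$ and $\nu$ are primitive maximizers of $\mu_{y_k}$, so $f=g$.

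\medskip
\noindent\textit{The map $\fS_c\to\X_{\le c}$ is finite.}
Let $V\to\X_{\le c}$ be smooth with $V$ affine, and put $Z=V\times_\X\fS_c$. By Zariski's main theorem, $Z$ is a dense open subscheme of a finite $V$-scheme $\bar Z$. If $Z\ne\bar Z$, choose a test DVR $R$ and a map $\Spec R\to\bar Z$ that sends only the generic point into $Z$. The induced family $\xi\in\X_{\le c}(R)$ has an HN filtration of value $c$ at the generic point, so equality holds in (S). The resulting filtration over $R'$ is primitive of value $c$ at every point. It is therefore an HN filtration at every point, and lies in $\fS_c$. We obtain a $V$-morphism $\Spec R'\to Z$ that agrees generically with $\Spec R'\to\Spec R\to\bar Z$. Since $\bar Z$ is separated, the two maps agree at the closed point, a contradiction.
\end{proof}

\begin{proof}[Proof that \textup{(S)} and \textup{(B)} are necessary]
Since each $\X_{\le c}$ is open, $M$ does not decrease under specialization. This gives the inequality in (S), for any discrete valuation ring $R$. Suppose that equality holds, with value $c$. Then $\Spec R\times_\X\fS_c$ is finite and surjective over $\Spec R$. So $\xi$ has a filtration $h\in\fS_c(\cO)$ for some $\cO$ dominating $R$. At the geometric generic point, $h^a=f_K^b$ for some $a,b>0$. By Corollary~\ref{cor:index}, $h^a=f^b$ for a filtration $f$ of $\xi_\cO$. By Corollary~\ref{cor:ev}, $f$ extends $f_K$.

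For (B), let $V\to\X$ be given. On the closure of a point $v\in V$ we have $M\ge M(v)$, and in a neighborhood of $v$ we have $M\le M(v)$. By noetherian induction, $M$ takes finitely many values on $V$. For each positive value $c$, the scheme $V\times_\X\fS_c$ is quasi-compact. Take $\X'$ to be a quasi-compact open substack containing the images of these schemes under $f\mapsto f(0)$.
\end{proof}

\appendix

\section{Comparison with the original hypotheses}\label{app}

\subsection{Numerical invariants}

In \cite[\S4.1]{HL}, an invariant is a function on a subset $\cU$ of the component space of $\X$. The rational points of that space are the nontrivial connected components of $\Filt(\X)$, up to multiples. Linearly independent cocharacters of a torus $T\subset\Aut(x)$ span a rational simplex in it, and $\cU$ meets each rational simplex in a union of rational subsimplices. In \cite[Thm.~A]{HL}, $\cU$ is the whole space.

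To pass to Definition~\ref{def:mu}, keep the positive values and assign the value $0$ to every other filtration. This does not affect the unstable points, the HN filtrations, (S), or (B). Definition~\ref{def:strat} spells out \cite[Defs.~2.1.2, 2.2.1 and 4.1.3]{HL}, and our construction uses the primitive filtrations as representatives for the action by multiples.

A \emph{standard} invariant in \cite[\S4.1]{HL} is never positive on two opposite rays, and it is strictly quasi-concave on a segment whose endpoints have positive value. This gives (Q). As in the proof of \cite[Prop.~4.3.1]{HL}, we understand quasi-concavity to include that such a segment lies in $\cU$. Otherwise uniqueness would already fail for $B\Gm^2$.

Our (R) follows at once from the condition of that name in \cite[Thm.~A]{HL}. In \cite[Thm.~4.5.1]{HL}, it is assumed instead that $\mu$ has a rational maximizer on each rational simplex in $\cU$ on which it takes a positive value. It is also assumed either that $\cU$ is closed and $\mu$ is upper semicontinuous, or that $\cU$ meets each rational simplex in a finite union of rational subsimplices. The rays in the real cocharacter space of $T$ are covered by finitely many rational simplices. So in either case a positive supremum of $\mu$ over these rays equals its supremum over a single rational simplex in $\cU$, and our (R) follows.

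\subsection{Bases that are not Nagata}

\begin{ex}\label{ex:nagata}
Let $A$ be a one-dimensional noetherian local domain, with fraction field $K$, such that the artinian ring $\hat A\otimes_AK$ is local and not reduced \cite[Appendix, Ex.~3]{Na}. We claim that no discrete valuation ring $R$ essentially of finite type over $A$ dominates $A$. If one did, its uniformizer would generate a maximal ideal of the noetherian ring $R\otimes_A\hat A$, and the localization at this ideal would be a discrete valuation ring. Its fraction field would be flat, and so faithfully flat, over $\hat A\otimes_AK$. This is impossible.

Now let $B=\Spec A$ and $\X=(\bA^1_A\setminus\{o\})/\Gm$, where $o$ is the origin of the closed fiber. Set $\mu(f)=1$ if the cocharacter underlying $f$ is positive, and $\mu(f)=0$ otherwise. Conditions (Q), (R) and (B) hold. The unstable locus is the generic fiber $\Theta_K$. It is not closed, so $\mu$ does not define a weak $\Theta$-stratification. Nevertheless, (S) holds for every DVR essentially of finite type over $B$. Indeed, by the claim, a family over such a ring with unstable generic point lies entirely in $\Theta_K$, where every filtration extends.
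\end{ex}

\end{document}
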